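\documentclass[prl,aps,amsmath,amssymb,letter]{revtex4}
\begin{document}
\title{A lasting cosmic string network from black holes: Lessons from
superfluid helium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vortex loops made in a heated spot of superfluid helium grow to the size
of the container if the superfluid is flowing. We apply this to the
proposal that evaporating primordial black holes can create a cosmic
string network without a global phase transition. We show that the
original mechanism, in which outflowing plasma stretches loops until they
meet, conflicts with energy conservation and the second law. If the
string-forming field carries a weak uniform supercurrent, however, the
same seed loops grow to the size of the horizon. In our examples this
requires six to thirteen orders of magnitude fewer loop-producing black
holes than the earlier criterion. We then prove, from causality and
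topology, a sharp inequality between the current lost and the length of
the strings. It implies that the network can never disappear, and that at
scaling density its strings exceed the horizon in length by a factor which
grows without bound.
\end{abstract}

\maketitle

Laboratory systems have long been used to study the formation of cosmic
defects \cite{kbl,zrk}. Srivastava \cite{ams1} saw string loops being
stretched by convection around a hot wire in a liquid crystal. He proposed
that the plasma flowing away from evaporating primordial black holes
stretches cosmic string loops in the same way, until they meet and
percolate. Here we draw on a different experiment, in which neutrons heat
small spots in flowing superfluid $^3$He \cite{he3}. There the hot spot
only supplies a seed, and the energy for its growth comes from a
supercurrent which fills the sample. We show that a cosmological
supercurrent does the same for loops made by black holes, and that it also
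makes the resulting network permanent.

Such a mechanism matters when the universe is never as hot as the string
scale $\eta$. The latest version of the proposal \cite{ams2} finds
overlapping loops for black hole energy fractions as low as $10^{-10}$. It
leaves open whether a network of long strings really forms, and whether
its evolution is changed by the order parameter being trivial on large
scales. The concern is real, since networks born with a preferred phase
can be transient \cite{trans}. Other work has examined the hot spots and
their shocks \cite{he,shock}, the percolation of loops whose tension falls
with time \cite{kin}, and black holes puncturing domain walls
\cite{walls}. Loops can also nucleate by tunneling in a background field
\cite{kao}, and strings formed in a strong dark photon field drain its
energy \cite{east}. The currents we use are far too weak to make strings
on their own.

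We first recall the experiment \cite{he3}. A container of $^3$He-B is
rotated slowly, so that the vortex-free superfluid flows relative to the
normal fluid. Capture of a neutron heats a small region above the
transition temperature, and vortex loops form as it cools. Loops below a
critical radius, roughly inversely proportional to the flow speed,
collapse. Larger ones expand until they span the container, and remain
long after the heat has gone.

For the cosmological analog, take a broken global $U(1)$ symmetry with
order parameter $\Phi=\eta e^{i\theta}/\sqrt2$ and transition temperature
of order $\eta$. A supercurrent is a gradient of the phase. We assume the
initial state
\begin{equation}
\theta=kz
\label{init}
\end{equation}
in comoving coordinates. This solves the field equation and contains no
strings. (In a gauged model a homogeneous vector condensate $A$
\cite{vec} acts as $k=eA$, over times and distances small compared with
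the inverse vector mass.) We treat $k$, like the black hole abundance, as
an initial condition. Refs.~\cite{ams1,ams2} assume that a black hole
produces a circular loop around its symmetry-restored region, of radius
$r_\eta$. We assume that this happens with some probability $p>0$, with
the loop coaxial with the current and oriented so as to reduce it.

We use the black hole parameters of Ref.~\cite{ams1}, with $\hbar=c=1$,
$M_{Pl}=1.2\times10^{19}$ GeV and $g_*=100$. A hole of mass $M$ has
luminosity $3\times10^{-3}M_{Pl}^4/M^2$ and a lifetime of about
$10^2M^3/M_{Pl}^4$. If it evaporates when the ambient temperature is
$T_U$, its initial mass and the age of the universe are
\begin{equation}
M_0\simeq0.07\,M_{Pl}^{5/3}T_U^{-2/3},\qquad
t_U\simeq0.03\,M_{Pl}T_U^{-2}.
\end{equation}
Holes carrying a fraction $f$ of the energy density
$\rho_U\simeq33\,T_U^4$ have separation $d=(M_0/f\rho_U)^{1/3}$.

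Let us first see why the outflow is not enough. In
Refs.~\cite{ams1,ams2} the last part $M_x=M_0/x$ of the mass is released
into plasma at rest, and a steady flow profile is extended out to distance
$d$. This omits the work done against the ambient pressure $P_U$. Consider
any spherical flow of a radiation fluid, shocks included, with pressure
$P(T)\propto T^4$ and Lorentz factor $\gamma_p$. In the frame of the hole
its energy and entropy densities are ${\cal E}=(4\gamma_p^2-1)P$ and
$\sigma=4\gamma_pP/T$. For any reference temperature $T_0$, put
$y=\gamma_p^{1/3}T/T_0$. Since $4\gamma_p^2-1\ge3\gamma_p^{4/3}$,
\begin{equation}
{\cal E}-T_0\sigma+P(T_0)\ \ge\ P(T_0)\,(y-1)^2(3y^2+2y+1)\ \ge\ 0 .
\label{avail}
\end{equation}

Follow a sphere which moves with the fluid, and let $V$, $E$ and $S$ be
the volume, energy and entropy inside it. A subscript 1 denotes the moment
when strings form on it, at radius $r_\eta$. Take a fixed volume
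$V_\infty$ containing the whole disturbance. By the second law, the
entropy outside the sphere is from then on at least
$4P_UV_\infty/T_U-S_1$. The energy outside is at most
$3P_UV_\infty+M_x-E$. Integrating Eq.~(\ref{avail}) over the outside with
$T_0=T_U$ gives
\begin{equation}
E+P_UV\le M_x+T_US_1 .
\label{work}
\end{equation}
Integrating it over the inside with $T_0=2T_U$ gives
$2T_US_1\le E_1+16P_UV_1$. With Eq.~(\ref{work}) at the moment of
formation, this yields $T_US_1\le M_x+15P_UV_1$. Hence
$P_UV\le2M_x+15P_UV_1$, and the radius $R$ of the sphere always obeys
\begin{equation}
\left(\frac{R}{d}\right)^3\le\frac{9f}{2\pi x}
+15\left(\frac{r_\eta}{d}\right)^3 .
\label{nogo}
\end{equation}

Suppose that drag balances tension, as it does in
Refs.~\cite{ams1,ams2}. At the outermost point of a string of any shape
the tension pulls inward, so that point cannot overtake the fluid.
Eq.~(\ref{nogo}) therefore bounds the strings too. It gives $R<0.11\,d$
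for every entry in the table of Ref.~\cite{ams1}, and
$R<3\times10^{-4}d$ for those with $f=10^{-7}$. For the table of
Ref.~\cite{ams2} it gives $R<0.013\,d$. Even the whole mass, $x=1$, would
give only $R\lesssim f^{1/3}d$.

We now include the current. Set the scale factor $a=1$ at $t_U$. In the
radiation era the conformal time, which is also the comoving horizon, is
$\tau=2t_Ua$. Lengths from here on are comoving. We use the thin string
description with constant tension $\mu=\pi\eta^2B$, where
$B=\ln(\eta r_\eta)$. A loop enclosing oriented area ${\cal A}$ in the
$xy$ plane changes $\int\partial_z\theta\,d^3x$ by $-2\pi{\cal A}$. The
cross term in the gradient energy is thus $-\kappa{\cal A}$, with
$\kappa=2\pi\eta^2k$. A ring of radius $r$, speed $v$ and Lorentz factor
$\gamma$ changes the energy by $aG$, where
\begin{equation}
G=2\pi\mu r\gamma-\pi\kappa r^2 .
\label{G}
\end{equation}
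For a ring at rest, $G$ is largest at the critical radius
$r_c=\mu/\kappa=B/2k$. Adding the force $\kappa$ to the standard equation
for a ring with plasma drag $\beta T^3\gamma v$ per unit length
\cite{frict}, we have
\begin{equation}
r'=v,\qquad q'=\frac1{r_c}-\frac{\gamma}{r}-\Gamma q,\qquad
\Gamma=\frac2\tau+\frac{a\beta T^3}{\mu}.
\label{ring}
\end{equation}
Here $q=\gamma v$ and a prime denotes $d/d\tau$. One checks that
$G'=-2\pi\mu r\gamma v^2\Gamma\le0$.

A ring released from rest with $r>r_c$ expands forever. Indeed $q'>0$
whenever $q=0$, so $q$ stays positive and $r$ increases. Also
$\gamma\le1+q$, and $\Gamma$ decreases with time. After any time $\tau_i$
we thus have $q'\ge r_c^{-1}-r_i^{-1}-(\Gamma_i+r_i^{-1})q$, so that
\begin{equation}
q(\tau)\ge\frac{r_i/r_c-1}{1+\Gamma_ir_i}
\left[1-e^{-(\Gamma_i+1/r_i)(\tau-\tau_i)}\right].
\label{lower}
\end{equation}
This shows that $r\to\infty$. Applying it at later and later $\tau_i$
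shows that $v\to1$, and hence $r/\tau\to1$. The ring catches up with the
horizon, however far apart the black holes are and whether or not they
evaporate together. While plasma drag dominates, the terminal value is
$q=\kappa a^2/\beta T_U^3$. The drag law may change for
$\gamma\gtrsim\eta/T$, but by then $v\simeq1$.

Part of the work done on the ring is lost for good. Using only $r\le\tau$
and $\Gamma\ge2/\tau$, Eq.~(\ref{ring}) gives $q'\le1/r_c-3q/\tau$, so
$q\le\tau/4r_c$. It also gives $q\le1/(r_c\Gamma)$. Once either
$r\ge2\tau/3$ or $r\Gamma\ge8/3$, Eq.~(\ref{G}) therefore implies
\begin{equation}
G\le-\tfrac14\pi\kappa r^2\,(1-8r_c/r).
\label{loss}
\end{equation}
The survival of a seed does not depend on its being circular. Loops of
any shape, with total length $L$, have
$G\ge\mu L-\kappa{\cal A}\ge\mu L-\kappa L^2/4\pi$ by the isoperimetric
inequality. Damping and intercommutation cannot raise $G$. A seed with
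$G<0$ thus keeps $L>4\pi r_c$ at all times.

Next consider the whole population, of comoving density
$n=pf\rho_U/M_0$. The rings reduce the mean gradient
$\bar k=\langle\partial_z\theta\rangle$ to
\begin{equation}
\bar k=k(1-\epsilon),\qquad \epsilon=2\pi^2nr^2/k .
\label{eps}
\end{equation}
They can be treated as independent while $\epsilon\ll1$. The mean force
changes by a fraction $\epsilon$. A string element is also passed by about
$nr^3$ other strings, each giving an impulse of order $\eta^2$ per unit
length, and the sum is at most of order $\epsilon$ times the impulse
$\kappa r$ from the current. At this stage there can already be very many
overlapping rings, since $nr^3=\epsilon kr/2\pi^2$.

Later the strings tangle and we cannot follow them. We can show, though,
that the current never recovers. Let $\rho$ and ${\cal P}$ be the mean
energy density and direction-averaged pressure of the phase field and the
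strings. The field contributes $2\eta^2\dot\theta^2$ to $\rho+3{\cal P}$,
and the strings contribute $2v^2$ times their energy density. If $W\ge0$
is the power per unit volume lost to the plasma,
\begin{equation}
\frac{d}{dt}(a^2\rho)=-a\dot a\,(\rho+3{\cal P})-a^2W\le0 .
\label{mono}
\end{equation}
Initially $a^2\rho=\eta^2k^2/2\equiv\Omega\rho_U$, which defines the
energy fraction $\Omega$ of the current at $t_U$. Choose a time at which
Eq.~(\ref{loss}) applies, $r\gg r_c$, and $\epsilon$ has a small value
$\epsilon_0$. The black holes have added at most $f\rho_U$, which is
negligible for $f\ll\epsilon_0\Omega$. The rings have added $nG$. To first
order in $\epsilon_0$, therefore,
$a^2\rho\le\frac12\eta^2k^2(1-\epsilon_0/2)$. But
$a^2\rho\ge\frac12\eta^2\bar k^2$ in any configuration. It follows from
Eq.~(\ref{mono}) that at all later times
\begin{equation}
k-\bar k\ge\epsilon_0k/4 .
\label{deficit}
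\end{equation}

One might still expect the rings to merge and annihilate, leaving a weaker
current and no strings. That is how the growth of holes removes a domain
wall \cite{walls}. We now prove that causality forbids it here.

We assume that the random data (black hole positions and masses, thermal
noise) are statistically homogeneous and independent in disjoint regions.
At a given time, $\Phi({\bf x})$ depends only on the data within a finite
horizon distance $r_h$ of ${\bf x}$. The state (\ref{init}) is invariant
under a translation combined with a $U(1)$ rotation. The phase
$\psi=\theta-kz$, taken modulo $2\pi$, is therefore the same function of
the surrounding data at every point. Let $\lambda$ be the mean string
length per unit volume, and assume that $\lambda$ and
$\langle|\nabla\theta|\rangle$ are finite. Pick a point on the strings
uniformly by length, let $L$ be the length of the string through it, and
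put $L_{rms}=\langle L^2\rangle^{1/2}$. Infinite strings, if present, make
$L_{rms}$ infinite. We claim that, for any shapes and any history of
intercommutation,
\begin{equation}
\lambda\,L_{rms}\ \ge\ 2\,|k-\bar k| .
\label{main}
\end{equation}
The constant is the best possible, since the rings of Eq.~(\ref{eps}) give
equality. The proof uses the idea that an integer height function is
strongly constrained by having local increments, which we take from work
on random colorings \cite{hsw}. A different topological argument for long
vortex lines in a lattice model is given in Ref.~\cite{sy}.

We may suppose $L_{rms}<\infty$. Span each loop by the cone with apex at
its centroid ${\bf c}$. By the Schwarz and Wirtinger inequalities, the area
of the cone is at most $\frac12\oint|{\bf x}-{\bf c}|\,ds\le L^2/4\pi$.
The cones of loops longer than $\Lambda$ thus have area per unit volume
\begin{equation}
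\delta(\Lambda)\le\frac{\lambda}{4\pi}
\langle L\,\Theta(L-\Lambda)\rangle ,
\end{equation}
where $\Theta$ is the step function. A fixed path of length $l$ crosses
them on average at most $l\,\delta(\Lambda)$ times. Because
$\langle L^2\rangle$ is finite, $\Lambda\delta(\Lambda)\to0$ as
$\Lambda\to\infty$.

For a path from ${\bf x}$ to ${\bf y}$, let $C$ be the signed number of
cone crossings, and define
\begin{equation}
N({\bf x},{\bf y})=\frac1{2\pi}\left(\int\nabla\psi\cdot d{\bf l}
-[\psi({\bf y})]+[\psi({\bf x})]\right)-C ,
\end{equation}
where $[\psi]$ is the value in $[0,2\pi)$. Then $N$ is an integer. On a
closed path the winding number equals $C$, so $N$ is independent of the
path and is additive. By homogeneity,
\begin{equation}
\langle N({\bf x},{\bf x}+D\hat{\bf z})\rangle=\nu D,\qquad
\nu=\frac{\bar k-k}{2\pi}-\bar C ,
\end{equation}
where $\bar C$ is the mean of $C$ per unit length along $z$. Since
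$|\bar C|\le\delta(0)\le\lambda L_{rms}/4\pi$, Eq.~(\ref{main}) follows
once we show that $\nu=0$.

Put $b=r_h+\Lambda$ and take $3b\le D\le8b$. Write $X\doteq Y$ if
$\langle|X-Y|\rangle$ is at most a numerical constant times
$b\,\delta(\Lambda)$. This error vanishes as $\Lambda\to\infty$, and the
relation is preserved by averaging over part of the data. If we omit from
$C$ the loops longer than $\Lambda$, the change in $N$ along a path of
length at most $12b$ is $\doteq0$. What remains depends only on the data
within distance $b$ of the path.

Join ${\bf x}$ to ${\bf y}={\bf x}+D\hat{\bf z}$ by two paths. The first
goes sideways by $2b$, up by $D$, and back. The second is its mirror image
on the opposite side. Their $b$-neighborhoods overlap only in the balls of
radius $b$ about ${\bf x}$ and ${\bf y}$. Call the data in these balls,
referred to their centers, $\xi$ and $\xi'$. The truncated values on the
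two paths satisfy $N_1\doteq N\doteq N_2$. Now average over the data which
are near the second path but outside the balls. This leaves $N_1$
unchanged and turns $N_2$ into a function $h_D(\xi,\xi')$. Hence
$N({\bf x},{\bf y})\doteq h_D(\xi,\xi')$, with the same $h_D$ for all
${\bf x}$.

Take three points spaced by $D$ along $z$, now with $3b\le D\le4b$. Their
data $\xi,\xi',\xi''$ are independent and identically distributed.
Additivity gives
\begin{equation}
h_D(\xi,\xi')+h_D(\xi',\xi'')\doteq h_{2D}(\xi,\xi'').
\label{add}
\end{equation}
Let $u$ and $w$ be the averages of $h_D$ over its second and first
arguments respectively. Averaging Eq.~(\ref{add}) over $\xi'$ gives
$h_{2D}(\xi,\xi'')\doteq u(\xi)+w(\xi'')$. Averaging it over $\xi$ and
$\xi''$ instead gives $u(\xi')+w(\xi')\doteq2\nu D$. These relations hold
under any permutation of $\xi,\xi',\xi''$, and so
\begin{equation}
h_{2D}(\xi,\xi'')+h_{2D}(\xi'',\xi)\doteq4\nu D .
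\end{equation}
Each term on the left is $\doteq$ an integer. The distance from $4\nu D$
to the nearest integer must therefore tend to zero as
$\Lambda\to\infty$, uniformly for $3b\le D\le4b$. If $\nu\ne0$, then for
large $b$ some $D$ in this range puts $4\nu D$ halfway between two
integers. Hence $\nu=0$, which proves Eq.~(\ref{main}).

Let $\zeta=\lambda\tau^2/4$ be the usual density parameter, defined so
that the physical string length per unit volume is $\zeta/t^2$.
Eqs.~(\ref{deficit}) and (\ref{main}) give our main result,
\begin{equation}
\zeta\,\frac{L_{rms}}{\tau}\ \ge\ \frac{\epsilon_0}{4}\,kt_U\,a(t).
\label{final}
\end{equation}
The right side is positive, so the strings never disappear. It also grows
with time. If $\zeta$ becomes constant or grows logarithmically, as for a
scaling network, the string length in horizon units diverges. The only
alternative is a network which becomes ever denser than a scaling one. For
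$k=0$, the case of Refs.~\cite{ams1,ams2}, the argument gives no such
protection.

It remains to estimate the current and the number of black holes needed.
The outflow profile of Refs.~\cite{ams1,ewb} reaches $T=\eta$ at
$r_\eta\simeq3\times10^{-3}M_{Pl}^2/(M_x\eta^2)$. For the flow to be
established there, the remaining lifetime must be at least $r_\eta$. This
gives $M_x\simeq0.07M_{Pl}^{3/2}\eta^{-1/2}$ and
\begin{equation}
r_\eta\simeq0.04\,M_{Pl}^{1/2}\eta^{-3/2}.
\end{equation}
The Hawking particles, at temperature $T_{bh}=M_{Pl}^2/8\pi M_x$, must also
stop within this radius. Following Ref.~\cite{he}, we evaluate their
stopping length in the heated plasma, where it is about
$(T_{bh}/\eta)^{1/2}/(\alpha_s^2\eta)$. For $\alpha_s=0.1$ this is
$2\times10^3(\eta/M_{Pl})^{1/4}r_\eta$, so we need $\eta\lesssim10^6$ GeV.

We choose $k=B/r_\eta$, so that the seed has twice the critical radius.
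Then $\Omega\simeq\eta^2B^2/(66\,T_U^4r_\eta^2)$, which is small for
$\eta/T_U$ up to a few hundred. The growth of the rings sets no lower
limit on $f$. A limit arises only because the energy fraction of an
undisturbed current grows as $\Omega a^2$, so the rings must drain it
before it affects the expansion. We require Eq.~(\ref{eps}), with
$r=2t_U(a-1)$, to extrapolate to $\epsilon=1$ by
$a_*=(0.1/\Omega)^{1/2}$. With $\rho_Ut_U^2=3M_{Pl}^2/32\pi$, this gives
\begin{equation}
pf\ \ge\ f_{min}=\frac{4\,kM_0}{3\pi M_{Pl}^2\,(a_*-1)^2}.
\end{equation}
For comparison, Eq.~(17) of Ref.~\cite{ams2} requires
$f>f_{drag}\simeq10^2(T_U/\eta)(T_U/M_{Pl})^{1/3}$ for the loops just to
meet, even if Eq.~(\ref{nogo}) is ignored.

\begin{table}[h]
\begin{center}
\caption{Order of magnitude parameters for a lasting network, at fixed
$g_*=100$}
\begin{tabular}{||cccccccc||}
\hline
$T_U$ & $\eta$ & $r_\eta$ & $\Omega$ & $a_*$ & $kt_U$ & $f_{min}$ &
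$f_{drag}$\\
GeV & GeV & GeV$^{-1}$ & & & & & \\
\hline
$10$ & $10^3$ & $4400$ & $2\times10^{-5}$ & $74$ & $10^{13}$ &
$2\times10^{-15}$ & $10^{-6}$\\
$10^2$ & $10^4$ & $140$ & $2\times10^{-4}$ & $25$ & $4\times10^{12}$ &
$10^{-13}$ & $2\times10^{-6}$\\
$10^3$ & $10^4$ & $140$ & $2\times10^{-8}$ & $2500$ & $4\times10^{10}$ &
$2\times10^{-18}$ & $5\times10^{-5}$\\
$10^3$ & $10^5$ & $4.4$ & $10^{-3}$ & $8.7$ & $10^{12}$ &
$7\times10^{-12}$ & $5\times10^{-6}$\\
$10^4$ & $10^5$ & $4.4$ & $10^{-7}$ & $870$ & $10^{10}$ &
$10^{-16}$ & $10^{-4}$\\
\hline
\end{tabular}
\end{center}
\end{table}

Table I lists some examples, in which $f_{min}$ lies six to thirteen
orders of magnitude below $f_{drag}$. In each of them, for $\beta\le1$,
the rings are relativistic by $a\simeq4$. At $pf=f_{min}$ they satisfy
$r\ge2\tau/3$ when $\epsilon$ reaches $0.1$. With $\epsilon_0=0.1$ and
$\zeta\le10^2$, Eq.~(\ref{final}) then gives string lengths above $10^6$
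horizons. Any smaller $\epsilon_0\gg f/\Omega$ for which
Eq.~(\ref{loss}) applies gives the same growth with a smaller coefficient.
The black holes are essential throughout: the exponent
$\pi\mu r_c/T_U$ for thermal nucleation of a ring exceeds $10^8$, and the
tunneling action, of order $\mu r_c^2$, exceeds $10^{12}$.

To conclude, the outflow from black holes cannot drag loops as far as was
proposed, but a weak supercurrent turns the same loops into a permanent
network, with no global phase transition. The inequalities (\ref{nogo})
and (\ref{main}) are exact under their stated hypotheses. The step leading
to Eq.~(\ref{deficit}) uses thin strings of constant tension and circular
seeds. We have assumed the current and the seed probability $p$, and a
current with a finite coherence length would limit the argument to smaller
scales. We have not shown that scaling is reached, or that a strictly
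infinite string exists at a finite time. Eq.~(\ref{final}) holds whether
or not either occurs.

\begin{thebibliography}{99}
\bibitem{kbl} T.W.B. Kibble, J. Phys. A {\bf 9}, 1387 (1976).
\bibitem{zrk} W.H. Zurek, Nature {\bf 317}, 505 (1985).
\bibitem{ams1} A.M. Srivastava, arXiv:hep-ph/0611253.
\bibitem{he3} V.M.H. Ruutu et al., Nature {\bf 382}, 334 (1996).
\bibitem{ams2} A.M. Srivastava, arXiv:2405.03736.
\bibitem{trans} M. Gorghetto, R. Natale, and G. Servant,
arXiv:2612.02582.
\bibitem{he} M. He, K. Kohri, K. Mukaida, and M. Yamada,
arXiv:2210.06238.
\bibitem{shock} M. Vanvlasselaer, S. Trifinopoulos, A.P. Klipfel, and
D.I. Kaiser, arXiv:2603.15746.
\bibitem{kin} J.P. Conlon, E.J. Copeland, E. Hardy, and
N. S\'anchez Gonz\'alez, arXiv:2406.12637.
\bibitem{walls} D. Stojkovic, K. Freese, and G.D. Starkman, Phys. Rev. D
{\bf 72}, 045012 (2005).
\bibitem{kao} H.-C. Kao and K. Lee, Phys. Rev. D {\bf 52}, 6050 (1995).
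\bibitem{east} W.E. East and J. Huang, arXiv:2206.12432.
\bibitem{vec} A.E. Nelson and J. Scholtz, Phys. Rev. D {\bf 84}, 103501
(2011); P. Arias et al., JCAP {\bf 06}, 013 (2012).
\bibitem{frict} A. Vilenkin, Phys. Rev. D {\bf 43}, 1060 (1991);
J. Garriga and M. Sakellariadou, arXiv:hep-th/9303024.
\bibitem{hsw} A.E. Holroyd, O. Schramm, and D.B. Wilson, Ann. Probab.
{\bf 45}, 2867 (2017).
\bibitem{sy} S. Sheffield and A. Yadin, arXiv:1309.7490.
\bibitem{ewb} R. Rangarajan, S. Sengupta, and A.M. Srivastava,
Astropart. Phys. {\bf 17}, 167 (2002).
\end{thebibliography}

\end{document}
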